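\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Standing Assumptions}
\numberwithin{equation}{section}

\def\A{\EuScript{A}}
\def\B{\EuScript{B}}
\def\D{\EuScript{D}}
\def\G{\EuScript{G}}
\def\Orb{\mathcal{O}}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\dist{\operatorname{dist}}
\def\Id{\operatorname{Id}}
\def\e{\epsilon}
\def\la{\lambda}
\def\s{\sigma}

\begin{document}

\title[Banach cocycles with conjugate periodic data]
{Cohomology of Banach cocycles with conjugate periodic data:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Mathematical subject classification:}\, 37D20, 37C15}
\thanks{{\it Keywords:} Banach cocycle, periodic data, fiber bunching,
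invariant section, specification}

\begin{abstract}
We give a short proof of Sadovskaya's theorem that a fiber bunched Banach
cocycle over a hyperbolic system is H\"older cohomologous to any H\"older
cocycle with conjugate periodic data, provided that the conjugating operators
are H\"older continuous at one periodic point. The conjugacy is found as an
invariant section of a single linear cocycle. Apart from standard properties
of the base, the proof rests on Fekete's lemma and one telescoping identity.
It uses no ergodic theory, no holonomies, and no reduction to a fixed point.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and statements of the results}

By the work of A.~Liv\v{s}ic \cite{Liv}, a real-valued H\"older cocycle over
a hyperbolic system is determined up to cohomology by its values on periodic
orbits. In the non-commutative setting, B.~Kalinin \cite{K11} proved that a
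matrix cocycle with trivial periodic data is a coboundary, and G.~Grabarnik
and M.~Guysinsky \cite{GG} did the same for Banach rings. Comparing two
non-trivial cocycles is a separate problem. It was treated by W.~Parry
\cite{Pa} for compact groups, by K.~Schmidt \cite{Sch} under a bounded
distortion assumption, and by V.~Sadovskaya \cite{S15} and L.~Backes
\cite{B15} for fiber bunched matrix cocycles. The corresponding theorem for
operators on a Banach space is the main result of \cite{S17}. In this paper
we give an elementary proof of that theorem in its full generality.

For a Banach space $V$, we denote by $L(V)$ the space of bounded operators on
$V$ and by $GL(V)$ the group of invertible ones. H\"older continuity of maps
into $GL(V)$ refers to the metric
$$
 d(A,B)=\|A-B\|+\|A^{-1}-B^{-1}\|.
$$

\begin{definition}
Let $f:X\to X$ be a homeomorphism of a compact metric space. A map
$x\mapsto\A_x\in GL(V)$ generates the {\em Banach cocycle} $\A$ given by
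$$
 \A^0_x=\Id,\qquad \A^n_x=\A_{f^{n-1}x}\cdots\A_{fx}\,\A_x,\qquad
 \A^{-n}_x=(\A^n_{f^{-n}x})^{-1},\qquad n\in\N.
$$
The cocycle is {\em $\beta$-H\"older} if the generating map is.
\end{definition}

\begin{assumptions}
Throughout, $(X,f)$ is one of the hyperbolic systems of Section~\ref{base},
and $\nu^n_x$ and $\hat\nu^{-n}_x$ are its forward and backward contraction
rates \eqref{rates}. All cocycles are $\beta$-H\"older Banach cocycles over
$f$, with a fixed $0<\beta\le1$.
\end{assumptions}

\begin{definition}
A cocycle $\A$ is {\em fiber bunched} if for some $L$ and $0<\theta<1$ the
function $Q_\A(x,n)=\|\A^n_x\|\cdot\|(\A^n_x)^{-1}\|$ satisfies
\begin{equation}\label{bunched}
 Q_\A(x,n)\,(\nu^n_x)^\beta\le L\theta^n \quad\text{and}\quad
 Q_\A(x,-n)\,(\hat\nu^{-n}_x)^\beta\le L\theta^n
\end{equation}
for all $x\in X$ and $n\in\N$. We call a cocycle $\D$ {\em dominated} if,
with the same quantifiers,
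\begin{equation}\label{dominated}
 \|(\D^n_x)^{-1}\|\,(\nu^n_x)^\beta\le L\theta^n \quad\text{and}\quad
 \|(\D^{-n}_x)^{-1}\|\,(\hat\nu^{-n}_x)^\beta\le L\theta^n.
\end{equation}
\end{definition}

Domination can be checked on periodic orbits.

\begin{proposition}\label{periodic}
If for some $L$ and $0<\theta<1$ a cocycle $\D$ satisfies \eqref{dominated}
whenever $f^nx=x$, then $\D$ is dominated.
\end{proposition}

For the cocycle $\D_x(T)=\A_xT(\A_x)^{-1}$ on $L(V)$, testing on rank one
operators gives $\|(\D^n_x)^{-1}\|=Q_\A(x,n)$. So the proposition includes
the periodic criterion for fiber bunching \cite[Proposition 1.5]{S17}.

\begin{definition}
A {\em conjugacy} between $GL(V)$-valued cocycles $\A$ and $\B$ is a map
$\bar C:X\to GL(V)$ with $\A_x=\bar C(fx)\,\B_x\,\bar C(x)^{-1}$ for all $x$.
A {\em conjugacy of their periodic data} assigns to each periodic point $p$
an operator $C(p)\in GL(V)$ such that
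$$
 \A^k_p=C(p)\,\B^k_p\,C(p)^{-1}\quad\text{whenever } f^kp=p.
$$
\end{definition}

As in \cite{KS26}, we write the two relations in the same direction. To pass
to the opposite direction one inverts the conjugating operators, which is an
isometry for $d$.

\begin{theorem}[Sadovskaya {\cite[Theorem 1.9]{S17}}]\label{main}
Let $\A$ be fiber bunched, and let $C$ be a conjugacy of the periodic data of
$\A$ and $\B$. Assume that there are a periodic point $q$ and a constant $c$
such that
$$
 d(C(p),C(q))\le c\,\dist(p,q)^\beta\quad\text{for all periodic points }p.
$$
Then $\A$ and $\B$ have exactly one $\beta$-H\"older conjugacy $\bar C$
with $\bar C(q)=C(q)$.
\end{theorem}

The choice $C\equiv\Id$ covers cocycles with equal periodic data. If also
$\A\equiv\Id$, one obtains the Liv\v{s}ic theorem for matrix and operator
cocycles over these systems.

The proof in \cite{S17} has three stages. First, $\B$ is shown to be fiber
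bunched. This combines a uniform subadditive ergodic theorem \cite{KS13} with
periodic approximation of Lyapunov exponents \cite{KS19}, which in turn needs
Lyapunov norms and a result of Karlsson and Margulis \cite{KM}. Second, for a
fixed point $q$ the conjugacy is built from the holonomies of $\A$ and $\B$,
as in \cite{S15}. Third, a further closing argument, modeled on
\cite{Sch,BK}, passes from a power of $f$ to $f$. We are not aware of a later
simplification. The theorem is quoted in \cite{KS26}, and the last two stages
are adapted to diffeomorphism cocycles in \cite{S26}. The simpler proof of
periodic approximation in \cite{BLR} assumes holonomies, which $\B$ is not
known to have at the outset.

We use instead that the equation $\bar C(fx)=\A_x\bar C(x)(\B_x)^{-1}$ is
linear in $\bar C$. Its right side defines a cocycle on $L(V)$, which is
dominated by Proposition~\ref{periodic}. Theorem~\ref{main} then reduces to
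the following statement about vectors.

\begin{theorem}\label{section}
Let $\D$ be a dominated cocycle on a Banach space $E$. Suppose that for each
periodic point $p$ a vector $v(p)\in E$ is given, with $\D^k_p\,v(p)=v(p)$
whenever $f^kp=p$. Assume that there are a periodic point $q$ and a constant
$c$ such that
\begin{equation}\label{at q}
 \|v(p)-v(q)\|\le c\,\dist(p,q)^\beta\quad\text{for all periodic points }p.
\end{equation}
Then there is exactly one $\beta$-H\"older map $\s:X\to E$ with $\s(q)=v(q)$
which is {\em invariant}, that is, $\s(fx)=\D_x\,\s(x)$ for all $x$.
\end{theorem}

Several ingredients of our argument come from earlier work. Regarding a
conjugacy as an invariant section is a familiar device, used for example in
\cite{CL} for unitary connections. The plan of defining a solution on the
stable and unstable leaves of $q$, matching the definitions at homoclinic
points by closing, and extending by density is that of
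\cite{Pa,Sch,S15,B15}. The choice of the two closing times follows
\cite{S17}, and a finite net of homoclinic points is used, together with
holonomies, in \cite{S26}. The growth estimate behind
Proposition~\ref{periodic}, Lemma~\ref{growth}, is known for all systems with
the closing property \cite{GG,KS19}. From \cite{GG} we take the telescoping
comparison of an orbit segment with a slightly longer periodic orbit.
Exponentially close periodic points are obtained from specification, for
another purpose, in \cite{B17}.

The simplification comes from two changes. In Lemma~\ref{growth} we apply
specification to an orbit segment on which the norm is {\em maximal}, rather
than closing the orbit of a typical point of a measure. This replaces the
whole first stage by a few lines. In Theorem~\ref{section} we compare orbits
of vectors rather than products of operators, and we start from the entire
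orbit of $q$. One inequality, Lemma~\ref{compare}, then gives both the
matching and the H\"older estimate, and the third stage disappears. The
result of \cite{S17} on measurable conjugacies is independent of
Theorem~\ref{main} and is not considered here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hyperbolic systems in the base}\label{base}

\noindent{\bf The systems.}
We allow the same systems as \cite{S17}: a transitive Anosov diffeomorphism
of a compact connected manifold, a diffeomorphism restricted to a
topologically mixing locally maximal hyperbolic set, and a mixing two-sided
subshift of finite type. All of them are topologically mixing and
bi-Lipschitz. In the first two cases, $\nu$ and $\hat\nu$ are continuous
functions on $X$ such that
$$
 \|Df_x(v^s)\|<\nu(x)<1<\hat\nu(x)<\|Df_x(v^u)\|
$$
for all stable and unstable unit vectors $v^s$ and $v^u$ at $x$. For a
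subshift, $\nu\in(0,1)$ is a constant, $\hat\nu=\nu^{-1}$, and
$\dist(x,y)=\nu^{j}$, where $j$ is the least $|i|$ such that $x$ and $y$
differ in position $i$. In all cases we write $x_i=f^ix$ and
\begin{equation}\label{rates}
 \nu^n_x=\nu(x_0)\cdots\nu(x_{n-1}),\qquad
 \hat\nu^{-n}_x=\big(\hat\nu(x_{-1})\cdots\hat\nu(x_{-n})\big)^{-1},
\end{equation}
with empty products equal to $1$. The stable and unstable sets of $x$ in $X$
are $W^s(x)$ and $W^u(x)$, and the local ones, of a small fixed size, are
$W^s_{\rm loc}(x)$ and $W^u_{\rm loc}(x)$.

The letter $K$ stands for positive constants which may change from line to
line but do not depend on points or times. Estimates written with $o(\cdot)$
or $O(\cdot)$ need not be uniform in the points.
\vskip.2cm

\noindent{\bf Standard properties.}
There are $\delta_0,\gamma>0$ and $N\in\N$ for which the following hold.
\begin{itemize}
\item[(P1)] If $y\in W^s_{\rm loc}(x)$, then
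$\dist(x_n,y_n)\le K\nu^n_y\,\dist(x,y)$ for $n\ge0$. If $y\in W^s(x)$, then
$y_n\in W^s_{\rm loc}(x_n)$ for all large $n$. The same is true for unstable
sets in backward time, with $\hat\nu^{-n}_y$ in place of $\nu^n_y$.
\vskip.1cm
\item[(P2)] If $\dist(x,z)<\delta_0$, there is a point
$y\in W^s_{\rm loc}(x)\cap W^u_{\rm loc}(z)$, and it lies within
$K\dist(x,z)$ of both $x$ and $z$.
\vskip.1cm
\item[(P3)] If $\dist(x,x_k)<\delta_0$, there is $p=f^kp$ with
$\dist(x_i,p_i)\le K\dist(x,x_k)$ for $0\le i\le k$.
\vskip.1cm
\item[(P4)] For each periodic point $q$, the set $W^s(q)\cap W^u(q)$ is dense
in $X$.
\vskip.1cm
\item[(P5)] For all $x\in X$ and $n,j\in\N$ there is $p=f^{n+2j+N}p$ with
$\dist(x_i,p_i)\le Ke^{-\gamma j}$ for $0\le i\le n$.
\end{itemize}
For subshifts these are checked by concatenating words. For smooth systems,
(P1) and (P2) are the stable manifold theorem and the local product structure
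\cite[Section 6.4]{KH}, and (P3) is the Anosov Closing Lemma
\cite[Theorem 6.4.15]{KH}. Property (P4) follows from (P2) and the density of
$W^s(q)$ and $W^u(q)$ in a mixing system \cite{Bo}. For (P5), Bowen's
Specification Theorem \cite[Theorem 18.3.9]{KH} gives for each $\e_0>0$ an
$N$ such that every segment $x_{-j},\dots,x_{n+j}$ is $\e_0$-shadowed by an
orbit of period $n+2j+N$. If $\e_0$ is small, two orbits that are
$\e_0$-close at the times $i-j,\dots,i+j$ are $Ke^{-\gamma j}$-close at time
$i$ \cite[Proposition 6.4.16]{KH}.
\vskip.2cm

\noindent{\bf Adjusting the rates.}
In proving Proposition~\ref{periodic} and Theorem~\ref{section} we may
replace $\nu$ by a slightly larger Lipschitz function and $\hat\nu$ by a
slightly smaller one, keeping $\nu<1<\hat\nu$. Indeed, the hypotheses persist
with a larger $\theta<1$, and \eqref{dominated} for the new rates implies
\eqref{dominated} for the old ones. We make this replacement. Since (P1)
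holds for the old rates, it holds for the new ones, and moreover
\begin{equation}\label{small}
 \dist(x_n,y_n)=o(\nu^n_y)\quad\text{as }n\to\infty,
 \quad\text{whenever }y\in W^s(x).
\end{equation}
Likewise, $\dist(x_{-n},y_{-n})=o(\hat\nu^{-n}_y)$ whenever $y\in W^u(x)$.
\vskip.2cm

\noindent{\bf Reversing time.}
If $\D$ is a $\beta$-H\"older cocycle over $f$, then $(x,n)\mapsto\D^{-n}_x$
is one over $f^{-1}$. Passing to $f^{-1}$ exchanges $W^s$ with $W^u$,
$\nu^n_x$ with $\hat\nu^{-n}_x$, and the two inequalities in
\eqref{dominated}. Thus each estimate below needs to be proved in one
direction of time only.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition \ref{periodic}}

For any cocycle $\D$, any $x,y\in X$, and any $n\in\N$ we have the
telescoping identity
\begin{equation}\label{telescope}
 \D^n_y-\D^n_x=\sum_{i=0}^{n-1}
 \D^{n-i-1}_{y_{i+1}}\,(\D_{y_i}-\D_{x_i})\,\D^i_x .
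\end{equation}

\begin{lemma}\label{growth}
Let $\G$ be a cocycle with $\|\G^k_p\|\le L$ whenever $f^kp=p$, $k\in\N$, and
let $M_n=\max_x\|\G^n_x\|$. Then $\la=\lim_{n\to\infty}\frac1n\log M_n\le0$.
\end{lemma}

\begin{proof}
Let $R=\max_x\|(\G_x)^{-1}\|$. Since $M_{n+k}\le M_nM_k$ and $M_n\ge R^{-n}$,
Fekete's lemma shows that $\la$ exists, is finite, and equals
$\inf_n\frac1n\log M_n$. So for a fixed $\e>0$,
$$
 e^{\la n}\le M_n\le K_\e\,e^{(\la+\e)n}\quad\text{for all }n\ge0.
$$
Given $n$, choose $x$ with $\|\G^n_x\|=M_n$. Let $p=f^kp$, $k=n+2j+N$, be the
point given by (P5) for $j=\lceil 2\e n/(\beta\gamma)\rceil$. Then
$\|\G_{p_i}-\G_{x_i}\|\le Ke^{-2\e n}$ for $0\le i\le n$, and
\eqref{telescope} yields
$$
 \|\G^n_p-\G^n_x\|\le nKK_\e^2\,e^{(\la+\e)(n-1)}e^{-2\e n}=o(e^{\la n}).
$$
Hence for all large $n$,
$$
 \tfrac12e^{\la n}\le\|\G^n_p\|=\|(\G^{k-n}_{p_n})^{-1}\,\G^k_p\|
 \le LR^{2j+N}.
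$$
Taking logarithms, dividing by $n$, and letting $n\to\infty$, we get
$\la\le4\e\log R/(\beta\gamma)$. As $\e$ is arbitrary, $\la\le0$.
\end{proof}

To prove the proposition, let $\G_x=\theta^{-1}\hat\nu(x)^{-\beta}\,\D_x$.
This map is $\beta$-H\"older since $\hat\nu$ is Lipschitz, and
$$
 \|(\D^{-n}_x)^{-1}\|\,(\hat\nu^{-n}_x)^\beta=\theta^n\,\|\G^n_{x_{-n}}\|.
$$
By the hypothesis, $\|\G^k_p\|\le L$ whenever $f^kp=p$, so the lemma gives
$M_n\le K\theta^{-n/2}$. This proves the second inequality in
\eqref{dominated} for all $x$ and $n$, with $\sqrt\theta$ in place of
$\theta$. The first one follows by reversing time. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems \ref{section} and \ref{main}}

We prove Theorem~\ref{section} in Sections \ref{sec compare}--\ref{sec holder}
and deduce Theorem~\ref{main} in Section~\ref{sec main}.

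\subsection{Comparing two orbits}\label{sec compare}
Domination and H\"older continuity of $\D$ give, for all $x,y\in X$ and
$i\ge0$,
\begin{equation}\label{term}
 \|(\D^{i+1}_y)^{-1}(\D_{y_i}-\D_{x_i})\|
 \le K\theta^i\,\big(\dist(x_i,y_i)/\nu^i_y\big)^\beta .
\end{equation}

\begin{lemma}\label{compare}
Let $n\in\N$ and suppose that $\dist(x_i,y_i)\le r\,\nu^i_y$ for $0\le i<n$.
Then for all $u,w\in E$,
$$
 \|u-w\|\le Kr^\beta\max_{0\le i<n}\|\D^i_xu\|
 +K(\nu^n_y)^{-\beta}\,\|\D^n_xu-\D^n_yw\| .
$$
\end{lemma}

\begin{proof}
Applying \eqref{telescope} to $u$ and multiplying by $(\D^n_y)^{-1}$, we get
$$
 u-w=\sum_{i=0}^{n-1}(\D^{i+1}_y)^{-1}(\D_{y_i}-\D_{x_i})\,\D^i_xu
 \;+\;(\D^n_y)^{-1}(\D^n_xu-\D^n_yw).
$$
Estimate the sum by \eqref{term} and the last term by \eqref{dominated}.
\end{proof}

\subsection{The section on the stable and unstable sets}
Let $\Orb$ be the orbit of $q$. Since $v(q)$ is fixed by the return map of
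$\D$ at $q$, the formula $\s(q_i)=\D^i_q\,v(q)$ defines an invariant map $\s$
on the finite set $\Orb$. Let $W^s(\Orb)$ be the union of the disjoint sets
$W^s(a)$, $a\in\Orb$, and define $W^u(\Orb)$ similarly. We set
\begin{equation}\label{def}
 \s^s(y)=\lim_{n\to\infty}(\D^n_y)^{-1}\s(a_n)
 \quad\text{for }y\in W^s(a),\ a\in\Orb.
\end{equation}
Consecutive terms of this sequence differ by
$(\D^{n+1}_y)^{-1}(\D_{a_n}-\D_{y_n})\,\s(a_n)$, which is $o(\theta^n)$ by
\eqref{term} and \eqref{small}. So the limit exists. It is clear from
\eqref{def} that $\s^s$ is invariant and equals $\s$ on $\Orb$.

If $y\in W^s_{\rm loc}(a)$, then by (P1) we can apply Lemma~\ref{compare}
with $x=a$, $r=K\dist(a,y)$, $u=\s(a)$, and $w=(\D^n_y)^{-1}\s(a_n)$. Its
last term vanishes, and in the limit we obtain
$\|\s^s(y)-\s(a)\|\le K\dist(y,a)^\beta$. Consequently, for every
$y\in W^s(a)$,
\begin{equation}\label{tail}
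 \|\s^s(y_n)-\s(a_n)\|\le K\dist(y_n,a_n)^\beta
 \quad\text{for all large }n.
\end{equation}
In particular, $\s^s$ is bounded along each forward orbit. Reversing time, we
obtain an invariant map $\s^u$ on $W^u(\Orb)$ with the corresponding
properties.

Uniqueness in Theorem~\ref{section} already follows. A $\beta$-H\"older
invariant map $\tau$ with $\tau(q)=v(q)$ equals $\s$ on $\Orb$. For
$y\in W^s(a)$, \eqref{dominated} and \eqref{small} then give
$$
 \tau(y)-(\D^n_y)^{-1}\s(a_n)=(\D^n_y)^{-1}\big(\tau(y_n)-\tau(a_n)\big)\to0 .
$$
Thus $\tau=\s^s$ on the dense set $W^s(\Orb)$.

\subsection{Matching at homoclinic points}
The set $H=W^s(\Orb)\cap W^u(\Orb)$ is $f$-invariant, contains $\Orb$, and is
dense by (P4). We fix $x\in W^s(a)\cap W^u(b)$, where $a,b\in\Orb$, and show
that $\s^s(x)=\s^u(x)$.

For small $t>0$, let $n$ and $m$ be the least positive integers such that
$$
 a_n=q,\quad \nu^n_x\le t\qquad\text{and}\qquad
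 b_{-m}=q,\quad \hat\nu^{-m}_x\le t .
$$
Since the orbits of $a$ and $b$ visit $q$ periodically, minimality implies
that $\nu^n_x$ and $\hat\nu^{-m}_x$ lie in $[t/K,\,t]$. We let $t\to0$. Then
$n$ and $m$ tend to infinity and are $O(\log(1/t))$. By \eqref{small}, both
$x_n$ and $x_{-m}$ are at distance $o(t)$ from $q$. Hence (P3) provides a
point $p=f^{m+n}p$ with
$$
 \delta:=\max_{-m\le i\le n}\dist(x_i,p_i)=o(t).
$$
Let $p'=p_{-m}=p_n$ and $w=\D^m_{p'}\,v(p')$. Since $\D^{m+n}_{p'}$ fixes
$v(p')$,
\begin{equation}\label{both}
 \D^n_p\,w=v(p')=\D^{-m}_p\,w .
\end{equation}

We compare $u=\s^s(x)$ with $w$. As $\dist(p',q)=o(t)$, we see from
\eqref{tail} and \eqref{at q} that
$$
 \|\D^n_xu-\D^n_pw\|\le\|\s^s(x_n)-v(q)\|+\|v(q)-v(p')\|=o(t^\beta).
$$
As $\log\nu$ is Lipschitz, $|\log(\nu^n_p/\nu^n_x)|\le Kn\delta\to0$, and so
$\nu^i_p\ge\nu^n_p\ge t/K$ for $0\le i\le n$ and small $t$. Thus
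Lemma~\ref{compare} applies with $y=p$ and $r=K\delta/t$, and gives
$$
 \|\s^s(x)-w\|\le K(\delta/t)^\beta\,\sup_{i\ge0}\|\s^s(x_i)\|
 +Kt^{-\beta}\,o(t^\beta)\to0 .
$$
By \eqref{both}, the same argument in reversed time gives
$\|\s^u(x)-w\|\to0$ for the same vectors $w$. Therefore $\s^s(x)=\s^u(x)$,
and we denote the common value by $\s(x)$.

\subsection{H\"older continuity}\label{sec holder}
For $x\in H$ let $S(x)=\sup_{n\in\Z}\|\s(x_n)\|$. This number is finite by
\eqref{tail} and its unstable version, and $S$ is constant along orbits.

Let $x,y\in H$ with $y\in W^s_{\rm loc}(x)$. The two points lie in the same
set $W^s(a)$, and by \eqref{small} both $x_n$ and $a_n$ are at distance
$o(\nu^n_y)$ from $y_n$. So \eqref{tail} gives
$\|\s(x_n)-\s(y_n)\|=o((\nu^n_y)^\beta)$. Applying Lemma~\ref{compare} with
$u=\s(x)$, $w=\s(y)$, and $r=K\dist(x,y)$, and letting $n\to\infty$, we get
$$
 \|\s(x)-\s(y)\|\le K\,S(x)\,\dist(x,y)^\beta .
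$$
The same holds for $y\in W^u_{\rm loc}(x)\cap H$. Note that $S(y)$ does not
appear in this bound.

Now let $x,z\in H$ with $\dist(x,z)<\delta_0$. The point $y$ given by (P2)
belongs to $H$. Comparing it with $x$ and with $z$, we obtain a constant
$K_1$, independent of $x$ and $z$, such that
\begin{equation}\label{holder}
 \|\s(x)-\s(z)\|\le K_1\big(S(x)+S(z)\big)\dist(x,z)^\beta .
\end{equation}

This inequality forces $S$ to be bounded. Fix $0<\eta<\delta_0$ with
$K_1\eta^\beta\le1/2$, choose a finite set $Z\subset H$ which is $\eta$-dense
in $X$, and let $S_0=\max_{z\in Z}S(z)$. For $x\in H$ and $n\in\Z$, we apply
\eqref{holder} to $x_n$ and a nearest point of $Z$:
$$
 \|\s(x_n)\|\le S_0+\tfrac12\big(S(x)+S_0\big).
$$
Taking the supremum over $n$ and using $S(x)<\infty$, we get $S(x)\le3S_0$.

So $\s$ is bounded and, by \eqref{holder}, $\beta$-H\"older on the dense set
$H$. It extends to a $\beta$-H\"older map on $X$, which is invariant by
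continuity. This proves Theorem~\ref{section}. \qed

\subsection{Proof of Theorem \ref{main}}\label{sec main}
On $E=L(V)$ consider the $\beta$-H\"older cocycles
$$
 \D^n_x(T)=\A^n_x\,T\,(\B^n_x)^{-1}\quad\text{and}\quad
 \tilde\D^n_x(T)=\B^n_x\,T\,(\A^n_x)^{-1}.
$$
The assumption at $q$ bounds $\|C(p)\|$ and $\|C(p)^{-1}\|$ by a constant $M$
independent of $p$. If $f^np=p$, $n\in\Z$, then
$\B^n_p=C(p)^{-1}\A^n_p\,C(p)$, and hence
$$
 \|(\D^n_p)^{-1}\|\le M^2Q_\A(p,n)\quad\text{and}\quad
 \|(\tilde\D^n_p)^{-1}\|\le M^2Q_\A(p,n).
$$
By \eqref{bunched} and Proposition~\ref{periodic}, both cocycles are
dominated. Theorem~\ref{section} applies to $\D$ with $v(p)=C(p)$ and to
$\tilde\D$ with $v(p)=C(p)^{-1}$. It gives $\beta$-H\"older invariant maps
$\s,\tilde\s:X\to L(V)$ with $\s(q)=C(q)$ and $\tilde\s(q)=C(q)^{-1}$.

For $y\in W^s(q)$, formula \eqref{def} reads
$$
 \s(y)=\lim_{n\to\infty}T_n,\quad
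 \tilde\s(y)=\lim_{n\to\infty}T_n^{-1},\quad\text{where }\;
 T_n=(\A^n_y)^{-1}\A^n_q\,C(q)\,(\B^n_q)^{-1}\B^n_y .
$$
Therefore $\s\tilde\s=\tilde\s\s=\Id$ on the dense set $W^s(q)$, and by
continuity on $X$. Thus $\bar C=\s$ takes values in $GL(V)$ and is
$\beta$-H\"older with respect to $d$. A map into $GL(V)$ is a conjugacy
between $\A$ and $\B$ exactly when it is $\D$-invariant. So $\bar C$ is the
required conjugacy, and it is unique by Theorem~\ref{section}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
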